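\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\Ev}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf The Cost of Staleness: Optimal Estimation of Large Volatility Matrices at High Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the integrated volatility matrix of $d$ assets from stale and noisy prices, with no model for staleness and no sparsity assumption. Whether a price updates may depend on the current efficient prices, their volatility and the other assets in any non-anticipating way. If prices update at least every $\ell$ units of time, the noise level is $\eta$ and the condition number is of order $\kappa$, the minimax relative error in spectral norm is of exact order $1\wedge\sqrt d\,(\kappa\ell^2+\eta^2\ell)^{1/4}$. When this is small, its square is the minimax excess risk of the minimum-variance portfolio. One closed-form estimator, built from next-tick prices, attains both rates, and a clipped version tolerates jumps. With a pervasive factor and no noise, consistency requires of order $d^{3/2}$ updates per asset in the worst case. If staleness is conditionally independent and its probabilities stay away from one, a hedged version needs only $d$ updates, up to logarithms. Under endogenous staleness, inverse probability weighting can be inconsistent, and the Hayashi--Yoshida matrix can need $d^2$ updates even for independent assets.
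\end{abstract}

\section{Introduction}

A recorded price is stale when it repeats its last value although the efficient price has moved. Such repetitions are frequent in intraday data and tend to occur together across assets \citep{BPR17,BPR24}. The prices that do update carry microstructure noise and may contain jumps. On the grid $t_j=j\Delta$, $\Delta=1/n$, $0\le j\le n$, we therefore write the observed log price of asset $i\le d$ as
\begin{equation}\label{eq:obs}
\widetilde Y_{ij}=(1-B_{ij})\,(Y_{it_j}+J_{it_j}+\varepsilon_{ij})+B_{ij}\,\widetilde Y_{i,j-1},\qquad B_{i0}=0 .
\end{equation}
Here $B_{ij}\in\{0,1\}$ is the observed staleness indicator, $Y$ is the continuous part of the efficient price, $J$ is its jump part and $\varepsilon$ is noise. The target is the integrated volatility matrix $\Sigma$ of $Y$ over $[0,1]$.

\citet{KWY24} study \eqref{eq:obs} for large $d$ with $J=\varepsilon=0$ and staleness independent of the efficient price. They fit a factor model to the staleness probabilities and divide each estimated co-volatility by the implied attenuation factor. They leave open the dependence between staleness and volatility, and they ask whether one method can remove the effects of both staleness and additive noise. Dependence is to be expected: in the transaction-cost explanation of zero returns, a price stays put because the efficient price has moved too little \citep{LOT99,BPR17}.

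This leads to two questions. First, can a large volatility matrix be recovered from noisy prices when the staleness mechanism is unknown and endogenous? Second, how much accuracy does staleness necessarily cost? For portfolio allocation the natural loss is
\[
\Err(\hat\Sigma):=\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I_d\|=\sup_{w\ne0}\Big|\frac{w'\hat\Sigma w}{w'\Sigma w}-1\Big|,
\]
the largest relative error in the variance of any portfolio.

In fixed dimension much is known about the first question. The estimator of \citet{HY05} is consistent under endogenous sampling \citep{HK08}, and \citet{K16,K17} treats noise together with jumps or endogenous times. In high dimension, results for noisy or asynchronous data typically bound individual entries and then use sparsity, a factor-plus-sparse structure or a gross-exposure constraint \citep{FLY12,TWZ13,KWZ16,CHLZ20,SKF23}. Without such structure, entrywise bounds control $\Err$ only when $n\gg d^2$, or $n\gg d^4$ under noise of fixed size. The sharp spectral rate $\sqrt{d/n}$ is known for synchronous, noise-free data \citep[Theorem 2.1]{K23}; see also \citet{CNP23}. We know of no sharp unstructured bound under staleness, and of no lower bound that reflects its interaction with common factors.

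In this paper we answer both questions. With $\ell$ the age of the observed prices, $\eta$ the noise level and $\kappa$ the condition number, the answer is governed by
\begin{equation}\label{eq:hk}
h_\kappa:=(\kappa\ell^2+\eta^2\ell)^{1/2}.
\end{equation}
The minimax value of $\Err$ is of order $1\wedge\sqrt{dh_\kappa}$, with no logarithmic gap. Thus, in the worst case, staleness acts like additional noise of variance $\kappa\ell$. Since a pervasive factor makes $\kappa$ of order $d$, the variances of all portfolios can then be learned, uniformly over staleness mechanisms, if and only if
\[
1/\ell\ \gg\ d^{3/2}+\eta^2d^2 .
\]
Our upper bound allows endogenous staleness and our lower bound uses exogenous staleness, so endogeneity does not change the minimax rate. The term $d^{3/2}$ arises when parts of the market never update together. Under the staleness model of \citet{KWY24} we reduce it to $d$, up to logarithms.

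The estimator is assembled from known devices: lead--lag corrections \citep{SW77}, flat-top kernels \citep{BHLS08,V16}, pre-averaging \citep{JLMPV09} and next-tick interpolation, which \citet{K17} uses because it yields stopping times. Our analysis rests on a further property of next ticks. The gap between a previous tick and the efficient price is shaped by the selection rule, and can have the same sign for hundreds of assets. The gap to the next tick is a martingale transform under every rule. Its size in any portfolio is therefore controlled by the volatility matrix, with no extra power of $d$.

Section \ref{sec:stale} describes the staleness mechanism. Section \ref{sec:vol} gives the estimators and the upper and lower bounds. Section \ref{sec:comp} examines two existing corrections, and Section \ref{sec:conc} discusses what remains open. The Supplementary Material at the end contains the proofs.

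NOTATION. The spectral (Euclidean), Frobenius, $\ell_1$ and largest-entry norms are $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ and $\|\cdot\|_{\max}$. We write $\preceq$ for the positive semidefinite order, $\circ$ for the entrywise product, $\one$ for the vector of ones and $\Delta_lN=N_{t_l}-N_{t_{l-1}}$. Throughout, $d\ge2$. The positive constants $c,C$ depend only on the constant $K$ below, and in Theorem \ref{thm:hedge} also on $r$ and $\bar p$. The quantities $d,\ell,\eta,\kappa$ may vary with $n$.

\section{Price Staleness Analysis}\label{sec:stale}

\subsection{Endogenous Price Staleness Model}

All processes are adapted to a filtration $(\F_t)$. Let $B_j$ and $\varepsilon_j$ be the $d$-vectors of indicators and noise at time $t_j$.

\begin{assumption}\label{a:stale}
For each $j\ge1$ there is a $\sigma$-field $\mathcal G_j$ with $\F_{t_j-}\subset\mathcal G_j\subset\F_{t_j}$ such that:
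\begin{enumerate}[label=\arabic*.,nosep]
\item $B_j$ is $\mathcal G_j$-measurable.
\item For some $\eta\ge0$ and every bounded $\mathcal G_j$-measurable vector $u$, $E[e^{u'\varepsilon_j}\mid\mathcal G_j]\le e^{\eta^2\|u\|^2/2}$.
\end{enumerate}
\end{assumption}

The decision to update may use all efficient prices and volatilities up to and including the present, past noise, and outside randomness. It may not bias the current noise. The noise can be heteroskedastic and cross-sectionally dependent. Staleness that is independent of prices and noise is covered by placing the whole array $(B_{ij})$ in $\F_0$.

\subsection{Measurement of Staleness}

Let $A_{ij}=j-\max\{l<j:B_{il}=0\}$ be the age of price $i$ on entering period $j$. Choose a block length $m$ with $h:=m\Delta\le1/3$. Put $M=\lfloor n/m\rfloor-2$ and $I_k=\{km+1,\dots,(k+1)m\}$ for $0\le k\le M+1$. Our upper bounds hold on the observable event
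\[
\Ev=\Ev(h,\ell):=\Big\{\max_{i,j}A_{ij}\le m,\quad \max_{i,k}\frac1m\sum_{j\in I_k}(A_{ij}\Delta)^2\le\ell^2\Big\}.
\]
If $A_{ij}\Delta\le\ell\le h$ for all $i,j$, then $\Ev$ holds. Unbounded spells are covered by the next result.

\begin{proposition}\label{prop:age}
Suppose $P(B_{ij}=1\mid B_{i1},\dots,B_{i,j-1})\le\bar p<1$ for all $i,j$, and let $L=1/(1-\bar p)$. If $m\ge54L\log^4(nd)$, then $P(\Ev(h,3L\Delta))\ge1-2/(nd)$.
\end{proposition}

The hypothesis holds in the staleness factor model of \citet{KWY24}. It places no restriction on dependence across assets.

\section{Efficient Price Volatility Estimation}\label{sec:vol}

\subsection{Efficient Price Process}

Let $dY_t=\mu_t\,dt+\sigma_t\,dW_t$, where $W$ is an $(\F_t)$-Brownian motion and $\mu,\sigma$ are progressively measurable. Put $c_t=\sigma_t\sigma_t'$ and $\Sigma=\int_0^1c_t\,dt$. Fix $K\ge16$.

\begin{assumption}\label{a:price}
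We have $|\mu_{it}|\le K$ for all $i,t$. There is a deterministic matrix $S$ with $I_d\preceq S\preceq\kappa I_d$ and $c_t\preceq S$ for all $t$.
\end{assumption}

\begin{assumption}\label{a:low}
Almost surely $\Sigma\succeq S/K$.
\end{assumption}

The matrix $S$ is unknown, and $S\succeq I_d$ fixes the units. The volatility needs no smoothness, and leverage effects are allowed. A leading example is a factor model with constant loadings $\beta$ whose stochastic factor and idiosyncratic covariances have eigenvalues bounded above and below. There $S$ is proportional to $I_d+\beta\beta'$, and $\kappa\asymp d$ if a factor is pervasive.

\subsection{Estimation of Efficient Price (Co-)Volatilities}

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Replace each price by its next tick: $Z_{ij}=\widetilde Y_{i,\nu_i(j)}$, where $\nu_i(j)=\min\{l\ge j:B_{il}=0\}\wedge n$.
\item Form the block averages $\bar Z_k=m^{-1}\sum_{j\in I_k}Z_j$ and the returns $X_k=\bar Z_k-\bar Z_{k-1}$, $1\le k\le M$.
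\item Add two leads and lags with unit weights:
\begin{equation}\label{eq:est}
\hat\Sigma=\sum_{1\le k,l\le M,\ |k-l|\le2}X_kX_l' .
\end{equation}
\end{enumerate}
Neither staleness probabilities nor noise variances are estimated. When jumps are present we clip each coordinate of $X_k$ to $[-\tau,\tau]$ before Step 3, in the spirit of \citet{M09}, and call the result $\hat\Sigma^\tau$.

The excess risk of a portfolio $w$ with $w'\one=1$ is
\[
\Exc(w):=\frac{w'\Sigma w}{\min_{u'\one=1}u'\Sigma u}-1 .
\]
For any symmetric estimator let $\hat w=\hat\Sigma^{-1}\one/(\one'\hat\Sigma^{-1}\one)$ if $\hat\Sigma$ is positive definite, and $\hat w=\one/d$ otherwise. Suppose $\Err(\hat\Sigma)=\epsilon<1$. Then $H=\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}$ has spectrum in $[(1+\epsilon)^{-1},(1-\epsilon)^{-1}]$. With $x=\Sigma^{-1/2}\one$, the Kantorovich inequality gives
\begin{equation}\label{eq:kant}
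\Exc(\hat w)=\frac{(x'H^2x)(x'x)}{(x'Hx)^2}-1\le\frac{\epsilon^2}{1-\epsilon^2}.
\end{equation}
So a bound on $\Err$ controls portfolio risk without any exposure constraint.

\subsection{Results of Estimating the Efficient Price (Co-)Volatilities}

Let $h_1$ denote \eqref{eq:hk} with $\kappa=1$.

\begin{theorem}\label{thm:up}
Suppose Assumptions \ref{a:stale} and \ref{a:price} hold and $J=0$. For $z\ge1$, each of the following holds on $\Ev(h,\ell)$ outside an event of probability $Ce^{-z}$.
\begin{enumerate}[label=(\roman*)]
\item If $h\ge h_\kappa$ and $(d+z)h\le1$, then
\[
\|S^{-1/2}(\hat\Sigma-\Sigma)S^{-1/2}\|\le C\sqrt{(d+z)h}.
\]
Under Assumption \ref{a:low} the same bound holds for $\Err(\hat\Sigma)$.
\item If $\max_iS_{ii}\le K$, $h\ge h_1$ and $(z+\log d)h\le1$, then $\|\hat\Sigma-\Sigma\|_{\max}\le C\sqrt{(z+\log d)h}$.
\end{enumerate}
\end{theorem}

Part (ii) does not involve $\kappa$ and allows $d\gg n$. It is the type of input that thresholding methods require. Part (i) needs no structure at all. Both extend to jumps.

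\begin{theorem}\label{thm:jump}
Suppose Assumptions \ref{a:stale} and \ref{a:price} hold, $\max_iS_{ii}\le K$ and $h\ge h_1$. Let $J$ be the sum of its jumps. For some $\alpha\in[0,1)$ let $\mathcal J=\max_i\sum_s|J_{is}-J_{is-}|^\alpha$ be finite, the sum running over the jump times of $J_i$. Take $\tau=C_0\sqrt{h\log(nd)}$ with $C_0=C_0(K)$ large enough. Then on $\Ev(h,\ell)$, outside an event of probability $1/(nd)$,
\[
\|\hat\Sigma^\tau-\hat\Sigma^{c}\|_{\max}\le C\mathcal J\{h\log(nd)\}^{1-\alpha/2},
\]
where $\hat\Sigma^c$ is \eqref{eq:est} computed with the same $B$ and $\varepsilon$ but without $J$. Hence, if also Assumption \ref{a:low} holds, $h\ge h_\kappa$ and $(d+z)h\le1$, then outside a further event of probability $Ce^{-z}$,
\[
\Err(\hat\Sigma^\tau)\le C\sqrt{(d+z)h}+C\mathcal J d\{h\log(nd)\}^{1-\alpha/2}.
\]
\end{theorem}

With a bounded number of jumps per asset, of any sizes and with any dependence across assets, the second term is negligible once $dh\log^2(nd)\to0$.

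We turn to lower bounds. Let $d$ be even and split the assets into halves $\cA$ and $\cB$. Call a staleness pattern \emph{$\ell$-segmented} if the two halves never both have an update at the same time in $(0,1]$, and the times at which some asset updates, including $0$, are at least $\ell/2$ apart.

\begin{theorem}\label{thm:low}
Let $d\ge4$ be even, $\kappa\ge1$ and $J=0$. Let the $\varepsilon_j$ be i.i.d.\ $\mathcal N(0,\eta^2I_d)$, and let $Y$, $\varepsilon$ and $B$ be independent. Fix the law of $B$, and define $h_*$ in either of two cases:
\begin{enumerate}[label=(\roman*),nosep]
\item $h_*=h_1$, if each asset has at most $2/\ell$ expected updates in $(0,1]$;
\item $h_*=h_\kappa$, if $B$ is almost surely $\ell$-segmented.
\end{enumerate}
There is a finite family of driftless, constant-volatility models satisfying Assumptions \ref{a:stale}--\ref{a:low} with a common $S$ such that, for every estimator $\check\Sigma$ and every data-dependent portfolio $\check w$,
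\[
\max P\big\{\Err(\check\Sigma)\ge c\,(1\wedge\sqrt{dh_*})\big\}\ge\tfrac17,\qquad
\max P\big\{\Exc(\check w)\ge c\,(1\wedge dh_*)\big\}\ge\tfrac17 ,
\]
the maxima being over the family. The models have one factor, and $\max_iS_{ii}\le3$ if $\kappa\le d+1$.
\end{theorem}

Combining the two sides gives the main result. Define the \emph{minimax value} of a loss over a class as the infimum of the $\epsilon$ for which some procedure has loss at most $\epsilon$, with probability at least $9/10$, under every model in the class.

\begin{corollary}\label{cor:mm}
Let $d\ge4$ and $\ell/\Delta$ be even integers. Consider all models that satisfy Assumptions \ref{a:stale}--\ref{a:low} with $J=0$ and $\max_{i,j}A_{ij}\Delta\le\ell$. The minimax value of $\Err$ is of exact order
\[
1\wedge\sqrt d\,(\kappa\ell^2+\eta^2\ell)^{1/4}.
\]
If $dh_\kappa\le c$, the minimax value of $\Exc$ is of exact order $dh_\kappa$, and $\hat\Sigma$ and $\hat w$ attain these orders with $m=\lceil h_\kappa/\Delta\rceil$. If $dh_\kappa>c$, both minimax values are bounded away from zero.
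\end{corollary}

\begin{remark}
To see why $\kappa$ appears, take a factor-neutral portfolio that is long $\cA$ and short $\cB$. Its two legs are priced at different times, so their factor exposures do not cancel in the recorded value. The resulting error has variance of order $\kappa\ell$. Theorem \ref{thm:low}(ii) shows that no method avoids its effect. Without noise, a factor of strength $\kappa=d^{a}$ raises the required number of updates from $d$ to $d^{1+a/2}$.
\end{remark}

\begin{remark}
The block length can be chosen without knowing $\kappa$ or $\eta$, by the method of \citet{L90}. Let $\epsilon(h)$ be the bound on $\Err$ in Theorem \ref{thm:up}(i), and consider the dyadic $m$ with $\epsilon(h)\le1/2$. Find the smallest such $h$ for which some positive definite $\Sigma^*$ satisfies $(1-\epsilon(h'))\Sigma^*\preceq\hat\Sigma_{h'}\preceq(1+\epsilon(h'))\Sigma^*$ at all grid values $h'\ge h$, and report $\Sigma^*$. Let $h_0\ge h_\kappa$ be on the grid. Since $\Ev(h,\ell)\subset\Ev(2h,\ell)$, the true $\Sigma$ is feasible at $h_0$ on $\Ev(h_0,\ell)$, outside probability $Ce^{-z}\log n$. Comparing $\Sigma$ and $\Sigma^*$ with $\hat\Sigma_{h_0}$ gives $\Err(\Sigma^*)\le4\epsilon(h_0)$.
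\end{remark}

\subsection{Results under Conditionally Independent Staleness}

If a fixed share of the market is fresh at every time, the factor moves missed by stale assets can be read from the fresh ones.

\begin{assumption}\label{a:ind}
\begin{enumerate}[label=\arabic*.,nosep]
\item The array $(B_{ij})$ is $\F_0$-measurable. Given an array $(p_{ij})$ with $p_{ij}\le\bar p<1$, its entries are independent Bernoulli$(p_{ij})$ variables.
\item $S=I_d+\beta\beta'$, where $\beta$ is an unknown $d\times r$ matrix, $r$ is fixed and known, $\beta'\beta\succeq(d/K)I_r$, and each row of $\beta$ has squared norm at most $K$. Moreover $c_t\succeq S/K$ for all $t$.
\end{enumerate}
\end{assumption}

Part 1 contains the staleness factor model of \citet{KWY24}, but requires no link function, factor structure or continuity of $p_{ij}$.

Let $k_0=\lceil\sqrt{d/h}\,\rceil$ and $T_0=k_0h$. Compute \eqref{eq:est} from the data on $[0,T_0]$, and collect its $r$ leading orthonormal eigenvectors in $U$. Let $D_l$ be the diagonal matrix with entries $(1-B_{i,l-1})(1-B_{il})$. Put $P_l=U(U'D_lU)^{-1}U'D_l$, or $P_l=0$ if the inverse does not exist. The \emph{hedged} next tick is
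\[
Z^\sharp_{ij}=Z_{ij}-\sum_{l=j+1}^{\nu_i(j)}\big(P_l(\widetilde Y_l-\widetilde Y_{l-1})\big)_i .
\]
Let $\hat\Sigma^\sharp$ result from Steps 2 and 3 applied to $Z^\sharp$ on the blocks $I_{k_0},\dots,I_M$. \citet{KLW25} also use low-rank structure to synchronize prices, through nuclear norm minimization.

\begin{theorem}\label{thm:hedge}
Suppose Assumptions \ref{a:stale}, \ref{a:price} and \ref{a:ind} hold and $J=0$. Let $m=\lceil C_1(\eta\sqrt n+\log^4n)\rceil$ with $C_1=C_1(\bar p)$ large enough. If $n\to\infty$, $dh\to0$ and $\log n=o(d)$, then
\[
\Err(\hat\Sigma^\sharp)=O_P\bigg(\sqrt{\frac{d\eta}{\sqrt n}+\frac{d\log^4n}{n}}\bigg).
\]
\end{theorem}

The models of Theorem \ref{thm:low}(i), with $\ell=\Delta$ and $\kappa=d+1$, satisfy Assumption \ref{a:ind}.2. So this rate is optimal for every mechanism in Assumption \ref{a:ind}.1 when $\eta\sqrt n\ge\log^4n$, and within a factor $\log^2n$ of optimal otherwise.

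\section{Comparison with Existing Corrections}\label{sec:comp}

Under independent staleness with probabilities $p_1,p_2$, the realized covariance of previous ticks is attenuated by the factor $(1-p_1)(1-p_2)/(1-p_1p_2)$. Inverse probability weighting divides by this factor \citep{BLPP20,KWY24}. The Hayashi--Yoshida matrix $\hat\Sigma^{HY}$ instead sums, for each pair of assets, the products of returns over overlapping update intervals. Both can fail for Brownian prices without noise or jumps.

\begin{proposition}\label{prop:fail}
\begin{enumerate}[label=(\roman*)]
\item Let $Y_1,Y_2$ be standard Brownian motions with correlation $\rho$. Let asset 2 always update, and let $B_{1j}=1$ exactly when $|\Delta_jY_1|\le q\sqrt\Delta$, where $q$ is the median of $|\xi|$ and $\xi\sim\mathcal N(0,1)$. The $B_{1j}$ are i.i.d.\ Bernoulli$(1/2)$, yet the weighted realized covariance converges in probability to $2\rho E[\xi^2;|\xi|>q]\approx1.86\rho$.
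\item Let $Y$ be a standard Brownian motion in $\mathbb R^d$ and let $n$ be even. Let all assets update at even $j$, and let asset $i$ update at odd $j$ exactly when $\Delta_jY_i>0$. As $d,n\to\infty$,
\[
\Err(\hat\Sigma^{HY})\ge(1-o_P(1))\,\frac{d}{\sqrt{8\pi n}}.
\]
\end{enumerate}
\end{proposition}

In (i) the law of the indicators gives no sign of the problem. In (ii), Theorem \ref{thm:up} with $m=2$ gives $\Err(\hat\Sigma)=O_P(\sqrt{d/n})$ when $d=o(n)$. Hence for $\sqrt n\ll d\ll n$ our error vanishes while the Hayashi--Yoshida error diverges.

\section{Conclusion and Discussion}\label{sec:conc}

Staleness and noise can be removed from a large volatility matrix by one estimator that uses no staleness model. Their joint cost is governed by $\kappa\ell^2+\eta^2\ell$. Endogeneity affects which estimators work but not the minimax rate. That rate deteriorates when strong factors meet a market whose segments update at different times.

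Several problems remain. Assumption \ref{a:stale} excludes serially correlated noise and selection on the current noise, and so does not cover pure rounding. The bounds on $\Err$ need a deterministic envelope comparable to $\Sigma$, which restricts how much pervasive loadings may move; Theorem \ref{thm:up}(ii) has no such comparability requirement. We have not shown that the jump term in Theorem \ref{thm:jump} or the logarithms in Proposition \ref{prop:age} and Theorem \ref{thm:hedge} are necessary. Finally, our results concern rates for the total volatility matrix. Limit distributions, and the split into systematic and idiosyncratic parts, are not treated.

\appendix
\section*{Supplementary Material: Proofs}

\section{Proofs of the Upper Bounds}

Set $\F_t=\F_0$ for $t<0$ and $\F_t=\F_1$ for $t>1$. Say that $x$ has \emph{proxy $v$ given $\mathcal H$} if $E[e^{\lambda x}\mid\mathcal H]\le e^{\lambda^2v/2}$ for all real $\lambda$. Then $E[x\mid\mathcal H]=0$ and $E[x^{2p}\mid\mathcal H]\le2\,p!\,(2v)^p$ for integers $p\ge1$. The property passes to smaller $\sigma$-fields. By Cauchy--Schwarz, a product of two such variables has conditional $p$th absolute moment at most $2\,p!\,(2v)^p$.

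\begin{lemma}\label{l:bern}
Let $\xi_k$ be $\F_{(k+5)h}$-measurable, with $E[\xi_k\mid\F_{(k-3)h}]=0$ and $E[|\xi_k|^p\mid\F_{(k-3)h}]\le p!\,b^p$ for all integers $p\ge2$. Then $|\sum_{k\le M}\xi_k|\le Cb(\sqrt{Mz}+z)$ with probability at least $1-16e^{-z}$.
\end{lemma}

\begin{proof}
Along each residue class modulo 8 the $\xi_k$ are martingale differences. Expanding the exponential gives $E[e^{\lambda\xi_k}\mid\F_{(k-3)h}]\le e^{2\lambda^2b^2}$ for $|\lambda|b\le1/2$. Apply Chernoff's bound to each class and add.
\end{proof}

Let $N_t=\int_0^t\sigma_s\,dW_s$. For a deterministic $w\in\mathbb R^d$ and $1\le k\le M$ put
\[
y_k=\frac1m\sum_{j\in I_k}w'(N_{t_j}-N_{t_{j-m}})=\int\phi_k(t)\,w'dN_t,\qquad
\phi_k(t)=\frac1m\#\{j\in I_k:t_{j-m}<t\le t_j\}.
\]
The function $\phi_k$ vanishes outside $((k-1)h,(k+1)h]$. Also $\sum_k\phi_k\le1$, with equality on $(h,Mh]$. For $a,b\in\mathbb R^M$ let $Q(a,b)=\sum_{|k-l|\le2}a_kb_l$. This form is symmetric and $|Q(a,b)|\le5\|a\|\|b\|$.

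The next lemma shows that $Q$ cancels any error that is centered at the start of its block and known two blocks later.

\begin{lemma}\label{l:main}
Let $V\ge1$ satisfy $w'c_tw\le V$ for all $t$. For $0\le k\le M$ let $u_k$ be $\F_{(k+2)h}$-measurable, with proxy $Vh$ given $\F_{kh}$. Put $x_k=y_k+u_k-u_{k-1}$. Let $z\ge1$, $\bar\mu\ge0$ and $\zeta=(z+\bar\mu^2)h$. With probability at least $1-Ce^{-z}$, every $f\in\mathbb R^M$ with $\max_k|f_k|\le\bar\mu h$ satisfies
\[
|Q(x+f,x+f)-w'\Sigma w|\le CV(\sqrt\zeta+\zeta).
\]
If $[0,1]$ is replaced by a grid interval of length $T\in[3h,1]$, the bound is $CV(\sqrt{T\zeta}+\zeta)$.
\end{lemma}

\begin{proof}
We treat an interval of length $T$, so that $M\le T/h$. The variable $y_k$ is $\F_{(k+1)h}$-measurable and has proxy $2Vh$ given $\F_{(k-1)h}$. Each use of Lemma \ref{l:bern} below has $b=CVh$, and so gives the bound $\epsilon_z:=CV(\sqrt{Tzh}+zh)$.

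\emph{Signal.} By It\^o's isometry, Lemma \ref{l:bern} applies to
\[
\xi_k=\sum_{l:|l-k|\le2}\Big(y_ky_l-\int\phi_k\phi_l\,w'c_tw\,dt\Big).
\]
Since $\phi_k\phi_l=0$ for $|k-l|\ge2$, the integrals add up to $\int(\sum_k\phi_k)^2w'c_tw\,dt$. This is within $4Vh$ of $w'\Sigma w$. Hence $|Q(y,y)-w'\Sigma w|\le C\epsilon_z$.

\emph{Staleness and noise.} Let $s_k=x_k+y_k$ for $1\le k\le M$ and $s_k=0$ otherwise, and put $\bar s_k=\sum_{|l-k|\le2}s_l$. Summation by parts gives
\[
Q(x,x)-Q(y,y)=\sum_{k=1}^M(u_k-u_{k-1})\bar s_k
=\sum_{k=1}^{M-1}u_k(s_{k-2}-s_{k+3})+u_M\bar s_M-u_0\bar s_1 .
\]
Each $s_k$ is $\F_{(k+2)h}$-measurable and has proxy $CVh$ given $\F_{(k-1)h}$. Thus $s_{k-2}$ is $\F_{kh}$-measurable and $E[u_ks_{k-2}\mid\F_{kh}]=0$. Likewise $u_k$ is $\F_{(k+2)h}$-measurable and $E[u_ks_{k+3}\mid\F_{(k+2)h}]=0$. Lemma \ref{l:bern} bounds the sum by $\epsilon_z$. By sub-Gaussian tails, the two boundary terms are at most $CVhz$ outside probability $Ce^{-z}$.

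\emph{Drift.} Lemma \ref{l:bern} applied to $x_k^2-E[x_k^2\mid\F_{(k-3)h}]$ gives $\|x\|^2\le CV(T+zh)$. Since $\|f\|^2\le\bar\mu^2hT$,
\[
|Q(x+f,x+f)-Q(x,x)|\le10\|x\|\|f\|+5\|f\|^2\le CV(\sqrt{T\zeta}+\zeta).\qedhere
\]
\end{proof}

Next-tick errors have the required form under every staleness mechanism.

\begin{lemma}\label{l:next}
Let Assumptions \ref{a:stale} and \ref{a:price} hold with $J=0$. Suppose $v'c_tv\le\Lambda\|v\|^2$ for all $t$ and all $v$ supported on the support of $w$. There are $\F_{(k+2)h}$-measurable $u_k$, $0\le k\le M$, with proxy $2(\Lambda\ell^2+\eta^2\ell)\|w\|^2/h$ given $\F_{kh}$, such that on $\Ev$
\[
w'X_k=y_k+u_k-u_{k-1}+f_k,\qquad |f_k|\le2K\|w\|_1h .
\]
\end{lemma}

\begin{proof}
On $\Ev$, every $j\le(M+1)m\le n-m$ is followed by an update at $\nu_i(j)\le j+m-1$, since otherwise $A_{i,j+m}>m$. Hence
\[
Z_{ij}=Y_{i0}+\int_0^{t_{\nu_i(j)}}\mu_{is}\,ds+N_{it_j}+\sum_{j<l\le\nu_i(j)}\Delta_lN_i+\varepsilon_{i,\nu_i(j)} .
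\]
The third term produces $y_k$. The drift produces $f_k$, and its bound follows from $0\le\nu_i(j)-\nu_i(j-m)\le2m$. Weighting the last two terms by $w$ and averaging over $j\in I_k$ gives
\begin{equation}\label{eq:u}
u_k=\sum_{l\in I_k\cup I_{k+1}}\big\{(w\circ a_l)'\Delta_lN+(w\circ b_l)'\varepsilon_l\big\},
\end{equation}
where, with $k$ fixed,
\begin{align*}
a_{il}&=m^{-1}\#\{j\in I_k:\ j<l,\ B_{is}=1\text{ for all }j\le s<l\},\\
b_{il}&=m^{-1}(1-B_{il})\,\#\{j\in I_k:\ j\le l,\ B_{is}=1\text{ for all }j\le s<l\}.
\end{align*}
The vector $a_l$ is $\F_{t_{l-1}}$-measurable and $b_l$ is $\mathcal G_l$-measurable. We claim that on $\Ev$
\begin{equation}\label{eq:ab}
\Delta\sum_la_{il}^2\le2\ell^2/h,\qquad\sum_lb_{il}^2\le2\ell/h .
\end{equation}
The first bound follows from $a_{il}\le A_{il}/m$. For the second, the $j\in I_k$ with $\nu_i(j)=l$ form a run of $mb_{il}$ consecutive integers, and the $s$th of them has $A_{ij}\ge s$. So $(mb_{il})^2$ is at most twice the sum of $A_{ij}$ over the run. Summing over $l$ and using Cauchy--Schwarz gives $\sum_lb_{il}^2\le2m^{-2}\sum_{j\in I_k}A_{ij}\le2\ell/h$.

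Now replace $a_{il}$ by zero whenever $\Delta\sum_{l'\le l}a_{il'}^2>2\ell^2/h$, and treat $b_{il}$ in the same way with its own bound. This preserves measurability, changes nothing on $\Ev$, and makes \eqref{eq:ab} hold everywhere. Define $u_k$ by \eqref{eq:u} with these coefficients. The exponential supermartingale inequality and Assumption \ref{a:stale} give
\begin{align*}
E\big[\exp\{\lambda(w\circ a_l)'\Delta_lN-\lambda^2\Lambda\Delta\|w\circ a_l\|^2/2\}\mid\F_{t_{l-1}}\big]&\le1,\\
E\big[\exp\{\lambda(w\circ b_l)'\varepsilon_l-\lambda^2\eta^2\|w\circ b_l\|^2/2\}\mid\mathcal G_l\big]&\le1 .
\end{align*}
As $N$ is continuous, $\Delta_lN$ is $\mathcal G_l$-measurable. Conditioning alternately on $\mathcal G_l$ and $\F_{t_{l-1}}$, we see that the product of these exponentials over $l$ has mean at most one given $\F_{kh}$. By \eqref{eq:ab}, this yields the stated proxy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
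(i) For a unit vector $e$ let $w=S^{-1/2}e$. Then $w'c_tw\le1$, $\|w\|\le1$ and $\|w\|_1\le\sqrt d$. Lemma \ref{l:next} with $\Lambda=\kappa$ gives proxy at most $2h_\kappa^2/h\le2h$. Apply Lemma \ref{l:main} with $V=2$, $\bar\mu=2K\sqrt d$ and $z+d\log9$ in place of $z$. Take a union bound over a $1/4$-net of the unit sphere with at most $9^d$ points. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on such a net, which proves the first claim. Under Assumption \ref{a:low}, $\Err(\hat\Sigma)\le K\|S^{-1/2}(\hat\Sigma-\Sigma)S^{-1/2}\|$.

(ii) Let $w$ be a sum or difference of two coordinate vectors. Then $w'c_tw\le4K$ and we may take $\Lambda=2K$, so $V$ and $\bar\mu$ are bounded. Apply the two lemmas with $z+\log(2d^2)$ in place of $z$, take a union bound and polarize.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Given $B$, Steps 1 and 2 are linear. So $X_{ik}=X^c_{ik}+X^J_{ik}$, where $X^J$ is the contribution of $J$. Apply Lemma \ref{l:next} to a coordinate vector. On $\Ev$, $X^c_{ik}$ is then a variable with proxy $Ch$ plus a term bounded by $2Kh$. For large $C_0$, a union bound gives $\max_{i,k}|X^c_{ik}|\le\tau$ outside probability $1/(nd)$.

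On this event let $G_{ik}$ be the clipped $X_{ik}$ minus $X_{ik}^c$. Clipping is 1-Lipschitz and fixes $X^c_{ik}$, so $|G_{ik}|\le|X^J_{ik}|\wedge2\tau$. A jump at time $s$ enters $Z_{ij}-Z_{i,j-m}$ only if $t_{\nu_i(j-m)}<s\le t_{\nu_i(j)}$. Since $\nu_i$ is nondecreasing, this happens for at most $m$ consecutive $j$. The jump therefore enters at most two of the $X^J_{ik}$, with weights in $[0,1]$. Thus
\[
\sum_k|G_{ik}|\le2\sum_s\big(|J_{is}-J_{is-}|\wedge2\tau\big)\le2\mathcal J(2\tau)^{1-\alpha}.
\]
Both the clipped returns and the $X^c_{ik}$ are bounded by $\tau$. Hence entry $(i,i')$ of $\hat\Sigma^\tau-\hat\Sigma^c$ is at most $5\tau\sum_k(|G_{ik}|+|G_{i'k}|)\le C\mathcal J\tau^{2-\alpha}$ in absolute value. The last claim follows from Theorem \ref{thm:up}(i) for $\hat\Sigma^c$, together with $\|\cdot\|\le d\|\cdot\|_{\max}$ and $\Sigma\succeq I_d/K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:age}]
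Let $R=\lceil2L\log(nd)\rceil\le3L\log(nd)\le m$. Since $P(A_{ij}>R)\le\bar p^R\le(nd)^{-2}$, all ages are at most $R$ outside probability $1/(nd)$.

Fix $i$ and put $\xi_j=(A_{ij}\wedge R)^2$. Given the indicators of asset $i$ up to time $j-R$, the mean of $\xi_j$ is at most $\sum_{s\ge0}(2s+1)\bar p^s\le2L^2$. Split $I_k$ into $R$ progressions of step $R$, each with at most $2m/R$ terms. Using $e^x\le1+2x$ on $[0,1]$ and successive conditioning, the sum of $\xi_j/R^2$ over one progression has exponential moment at most $\exp(8L^2m/R^3)$. By Jensen's inequality the same bound holds for the average of these $R$ sums, which is $\sum_{j\in I_k}\xi_j/R^3$. Therefore
\[
P\Big(\sum_{j\in I_k}\xi_j>9L^2m\Big)\le e^{-L^2m/R^3}\le(nd)^{-2}.
\]
A union bound over $i$ and $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hedge}]
Take $\ell=3\Delta/(1-\bar p)$. Eventually $d\le n$. For large $C_1$ we therefore have $h\ge h_1$, and $P(\Ev)\to1$ by Proposition \ref{prop:age}. Also $\sqrt{dh}\le T_0\le2\sqrt{dh}\to0$. Write $\Pi=I_d-UU'$.

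\emph{The pilot captures the factors.} Let $\bar\Sigma=T_0^{-1}\int_0^{T_0}c_t\,dt$, and let $G$ be the pilot estimator divided by $T_0$, minus $\bar\Sigma$. Apply Lemmas \ref{l:main} and \ref{l:next} on $[0,T_0]$ as in Theorem \ref{thm:up}(ii), and integrate the tail over $z$. Each entry of $G$ has second moment at most $Ch/T_0$ on $\Ev$. Hence $\|G\|_F^2=O_P(d^2h/T_0)=o_P(d)$.

Since $S/K\preceq\bar\Sigma\preceq S$, the $r$th largest eigenvalue of $\bar\Sigma$ is at least $d/K^2$, and the later ones lie in $[0,1]$. By Weyl's inequality, a unit vector $e$ in the range of $\Pi$ has $\|(\bar\Sigma+G)e\|\le1+\|G\|$. Expanding $e$ in the eigenvectors of $\bar\Sigma$ gives
\[
e'\bar\Sigma e\le1+K^2\|\bar\Sigma e\|^2/d\le1+K^2(1+2\|G\|)^2/d=1+o_P(1).
\]
So $\|\Pi S\Pi\|\le2K$ with probability tending to one.

\emph{The fresh assets identify them.} Let $U_0=\beta(\beta'\beta)^{-1/2}$ and $\gamma=(1-\bar p)^2/4$. Given $(p_{ij})$, the mean of $U_0'D_lU_0$ is at least $4\gamma I_r$. Each of its entries is a sum of $d$ independent terms bounded by $K^2/d$. By Hoeffding's inequality, $U_0'D_lU_0\succeq3\gamma I_r$ for all $l$ outside probability $Cne^{-cd}=o(1)$. If $\|\Pi S\Pi\|\le2K$, then $\|\Pi U_0\|^2\le2K^2/d$, so the largest principal angle between the ranges of $U$ and $U_0$ tends to zero. It follows that
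\[
\Omega_0=\Ev\cap\{\|\Pi S\Pi\|\le2K\}\cap\{U'D_lU\succeq\gamma I_r\text{ for all }l\}
\]
has probability tending to one. This event is $\F_{T_0}$-measurable. On it $\|P_l\|\le1/\gamma$ and $P_lU=U$. Thus $I_d-P_l=(I_d-P_l)\Pi$, and
\begin{equation}\label{eq:res}
\|(I_d-P_l)c_t(I_d-P_l)'\|\le C .
\end{equation}

\emph{The hedged errors.} The matrix $D_l$ keeps only assets that are fresh at both $l-1$ and $l$. Hence $P_l(\widetilde Y_l-\widetilde Y_{l-1})=P_l(\Delta_lY+\varepsilon_l-\varepsilon_{l-1})$. Take $w=S^{-1/2}e$ with $\|e\|=1$. On $\Omega_0$, the decomposition of Lemma \ref{l:next} holds for the hedged returns with \eqref{eq:u} replaced, for $k\ge k_0$, by
\[
u_k=\sum_{l\in I_k\cup I_{k+1}}\Big[(w\circ a_l)'(I_d-P_l)\Delta_lN+\big\{w\circ b_l-P_l'(w\circ a_l)+P_{l+1}'(w\circ a_{l+1})\big\}'\varepsilon_l\Big].
\]
Here $a_{km+1}=0$, and the term with $a_{(k+2)m+1}$ is read as zero. Since $0\le a_{il}\le1$, hedging adds at most $C\sqrt d\,h$ to $|f_k|$. Set $u_k=0$ off $\Omega_0$.

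All coefficients are $\F_{T_0}$-measurable, so the supermartingale argument of Lemma \ref{l:next} applies. By \eqref{eq:ab} and \eqref{eq:res}, the proxy of $u_k$ is at most $C(\ell^2+\eta^2\ell+\eta^2\ell^2/\Delta)/h$. This is at most $Ch$, because $\ell/\Delta$ is constant and $h\ge h_1$. Lemma \ref{l:main} on $[T_0,1]$ and the net argument give
\[
\Big\|S^{-1/2}\Big(\hat\Sigma^\sharp-\int_{T_0}^1c_t\,dt\Big)S^{-1/2}\Big\|=O_P(\sqrt{dh}).
\]
The omitted interval contributes at most $T_0\le2\sqrt{dh}$. Since $\Sigma\succeq S/K$, the theorem follows.
\end{proof}

\section{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We use Assouad's method \citep[Chapter 2]{T09}.

\emph{The family.} Let $D=d/2$, and let $e_\cA,e_\cB$ be the indicator vectors of the two halves divided by $\sqrt D$. Put
\[
b=(e_\cA+2e_\cB)/\sqrt5,\qquad S=I_d+(\kappa-1)bb'.
\]
Then $S_{ii}\le1+8(\kappa-1)/(5d)$. Choose $q=\lfloor d/4\rfloor\ge d/8$ orthonormal vectors $v_1,\dots,v_q$ supported on $\cB$ and orthogonal to $e_\cB$. For $\omega\in\{-1,1\}^q$ let $\theta=\delta\sum_s\omega_sv_s$, where $\delta^2=c_0(h_*\wedge d^{-1})$ and $c_0\le1$ is chosen below. Thus $\|\theta\|\le1/2$. With $W$ and $F$ independent standard Brownian motions in $\mathbb R^d$ and $\mathbb R$, set
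\[
Y=\tfrac12\big(W+\sqrt{\kappa-1}\,bF+e_\cA\,\theta'W\big).
\]
Its volatility matrix is $\Sigma_\omega=GSG'/4$, where $G=I_d+e_\cA\theta'$. Since $S\theta=\theta$, we have $S^{-1/2}GS^{1/2}=I_d+S^{-1/2}e_\cA\theta'$, whose singular values lie in $[1/2,3/2]$. So $S/16\preceq\Sigma_\omega\preceq S$, and Assumptions \ref{a:stale}--\ref{a:low} hold.

\emph{Neighboring models are close.} Let $\omega,\tilde\omega$ differ in one coordinate. The process $g=(\tilde\theta-\theta)'W$ is a Brownian motion with variance $4\delta^2$ per unit time. Condition on $B$ and on the paths $(W_i)_{i\in\cB}$ over $[0,\infty)$. Their law does not depend on $\omega$, and they determine $g$. Passing from $\omega$ to $\tilde\omega$ adds $g/(2\sqrt D)$ to each efficient price in $\cA$ and leaves $\cB$ unchanged.

The same change in the observations results from shifting $W_i$ by $a_i/\sqrt D$ and $\varepsilon_{ij}$ by $\psi_{ij}/(2\sqrt D)$ for $i\in\cA$, and $F$ by $f$, provided that
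\begin{equation}\label{eq:shift}
\begin{aligned}
a_i(t_j)+\sqrt{(\kappa-1)/5}\,f(t_j)+\psi_{ij}&=g(t_j)&&\text{whenever $i\in\cA$ updates at $t_j$},\\
f(t_j)&=0&&\text{whenever an asset in $\cB$ updates at $t_j$}.
\end{aligned}
\end{equation}
Here $a_i$ and $f$ are absolutely continuous, vanish at $0$, and may depend on the conditioning variables, as may $\psi$. By the Cameron--Martin formula and the data processing inequality, the Kullback--Leibler divergence between the two laws of the data satisfies
\[
2\,\mathrm{KL}\le E\Big[\frac1D\sum_{i\in\cA}\int_0^1\dot a_i^2\,dt+\int_0^1\dot f^2\,dt+\frac1{4D\eta^2}\sum_{i,j}\psi_{ij}^2\Big].
\]
The last term is omitted when $\psi=0$. Let $g_H$ be the linear interpolation of $g$ at the multiples of $H>0$. Then
\[
E\int_0^1\dot g_H^2\,dt=4\delta^2/H,\qquad E\{g(t)-g_H(t)\}^2\le\delta^2H .
\]
We show that $\mathrm{KL}\le C\delta^2/h_*$ in each case.

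\emph{Case (i) with $\eta^2\le\ell$.} Let $a_i$ interpolate $g$ linearly between the updates of asset $i$ and stay constant after the last one. Take $f=0$ and $\psi=0$. Each update interval contributes $4\delta^2$ to $E\int\dot a_i^2$. Hence $2\,\mathrm{KL}\le8\delta^2/\ell$, and $h_1\le\sqrt2\,\ell$.

\emph{Case (i) with $\eta^2>\ell$.} Take $H=h_1$, $a_i=g_H$ and $f=0$. Let $\psi_{ij}=(g-g_H)(t_j)$ at the updates of asset $i$, and zero elsewhere. Then $2\,\mathrm{KL}\le4\delta^2/H+\delta^2H/(2\ell\eta^2)\le5\delta^2/h_1$, because $h_1^2\le2\eta^2\ell$.

\emph{Case (ii).} There are at most $2/\ell$ update times in $(0,1]$. If $\kappa<2$ or $\kappa\ell<\eta^2$, then $h_\kappa^2\le2h_1^2$ and the bounds of case (i) suffice. Otherwise $h_\kappa^2\le4(\kappa-1)\ell^2$. Take $H=h_\kappa$, $a_i=g_H$ and $\psi=0$. Let $f=\sqrt{5/(\kappa-1)}\,(g-g_H)$ at the update times of $\cA$, and $f=0$ at those of $\cB$. The two prescriptions agree at time $0$, the only common time. Interpolate linearly and keep $f$ constant after the last update. Then \eqref{eq:shift} holds. The knots are at least $\ell/2$ apart, so $\int\dot f^2\le(8/\ell)\sum_{\text{knots}}f^2$. Therefore
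\[
2\,\mathrm{KL}\le\frac{4\delta^2}H+\frac{80\,\delta^2H}{(\kappa-1)\ell^2}\le\frac{324\,\delta^2}{h_\kappa}.
\]

Choose $c_0$ so that $\mathrm{KL}\le1/2$ in all cases. By Pinsker's inequality, neighboring laws are within $1/2$ in total variation. Let $\omega$ be uniform and let $\check\theta$ be any estimator. The sign of $v_s'\check\theta$ then differs from $\omega_s$ with probability at least $1/4$. The number of wrong signs is at most $q$ and has mean at least $q/4$, so it is at least $q/8$ with probability at least $1/7$. Hence, for some $\omega$,
\begin{equation}\label{eq:ass}
P_\omega\big\{\|\check\theta-\theta\|^2\ge q\delta^2/8\big\}\ge1/7,\qquad q\delta^2\ge c\,(1\wedge dh_*).
\end{equation}

\emph{A good portfolio reveals $\theta$.} Let $v_0=1/(\one'S^{-1}\one)$ and $w_0=v_0S^{-1}\one$. The vector $w_0$ lies in the span of $e_\cA$ and $e_\cB$. Since $G$ is invertible and $G\one=\one$, the map $w\mapsto G'w$ is a bijection of $\{w:w'\one=1\}$. So the minimal variance under $\Sigma_\omega$ is $v_0/4$, and
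\[
\Exc(w)=(G'w-w_0)'S(G'w-w_0)/v_0\ge\|G'w-w_0\|^2/v_0 .
\]
Put $x=e_\cA'w$ and $x_0=e_\cA'w_0$, and let $\pi$ be the projection of $w$ on the span of $v_1,\dots,v_q$. As $G'w=w+x\theta$ and $\|\theta\|\le1$,
\[
\|G'w-w_0\|^2\ge(x-x_0)^2+\|\pi+x\theta\|^2\ge\tfrac12\|\pi+x_0\theta\|^2 .
\]
With $t=1-1/\kappa$ we have $S^{-1}=I_d-tbb'$, and so
\[
\frac{x_0^2}{v_0}=\frac{(e_\cA'S^{-1}\one)^2}{\one'S^{-1}\one}=\frac{(1-3t/5)^2}{2-9t/5}\ge\frac2{25}.
\]
A portfolio $\check w$ thus defines an estimator $\check\theta=-\pi/x_0$ with $\Exc(\check w)\ge\|\check\theta-\theta\|^2/25$. Now \eqref{eq:ass} proves the bound on $\Exc$. Symmetrizing $\check\Sigma$ does not increase its error in spectral norm. The bound on $\Err$ then follows by applying \eqref{eq:kant} to its plug-in portfolio.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mm}]
Let $\cA$ update at the multiples of $\ell$, and $\cB$ at time $0$ and the odd multiples of $\ell/2$. This pattern is $\ell$-segmented and has $A_{ij}\Delta\le\ell$. Theorem \ref{thm:low}(ii) gives the lower bounds, since $1/7>1/10$.

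For the upper bounds, the stated $m$ gives $\ell\le h_\kappa\le h\le2h_\kappa$, so $\Ev$ always holds. If $dh_\kappa\le c$, apply Theorem \ref{thm:up}(i) with $z$ a large constant, and then \eqref{eq:kant}. Otherwise use the zero matrix, which has $\Err=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
(i) The gap $G_j=Y_{1t_j}-\widetilde Y_{1j}$ satisfies $G_j=B_{1j}(G_{j-1}+\Delta_jY_1)$. By symmetry, $EG_j^2\le EG_{j-1}^2/2+\Delta$, so $EG_j^2\le2\Delta$. The realized covariance equals
\[
\sum_j(1-B_{1j})\Delta_jY_1\Delta_jY_2+\sum_j(1-B_{1j})G_{j-1}\Delta_jY_2 .
\]
The first sum converges to $\rho E[\xi^2;|\xi|>q]$ by the law of large numbers. By symmetry the second is a martingale, and its variance is at most $2\Delta$. The weighting divides by $1/2$.

(ii) For $k\le n/2$ put $x_k=\Delta_{2k-1}Y$ and $y_k=\Delta_{2k}Y$. Let $\chi_k$ be the indicator vector of the positive coordinates of $x_k$, and let $x_k^+=x_k\circ\chi_k$. The cross products of $x_k$ and $y_k$ drop out of an entry of $\hat\Sigma^{HY}$ exactly when both assets update at $2k-1$. Hence
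\[
\hat\Sigma^{HY}=R-H-H',\qquad R=\sum_k(x_k+y_k)(x_k+y_k)',\quad H=\sum_kx_k^+(y_k\circ\chi_k)' .
\]
Let $e=\one/\sqrt d$. Independence over $k$ gives $E\|(R-I_d)e\|^2=2(d+1)/n$ and $E\|He\|^2\le d/n$. Given $(x_k)$, the coordinates of $H'e$ are independent centered normal variables with variances $s_i=\Delta\sum_k(e'x_k^+)^2\chi_{ki}$.

As $d\to\infty$, the identically distributed variables $(e'x_k^+)^2(\one'\chi_k)/(d^2\Delta)$ converge in $L^1$ to $1/(4\pi)$. Thus $\sum_is_i=(1+o_P(1))\,d^2/(8\pi n)$, while $\max_is_i\le\Delta\sum_k(e'x_k^+)^2=O_P(d/n)$. The conditional variance of $\|H'e\|^2$ is $2\sum_is_i^2=o_P((\sum_is_i)^2)$. Therefore $\|H'e\|=(1+o_P(1))\,d/\sqrt{8\pi n}$. This dominates the other two terms of $(\hat\Sigma^{HY}-I_d)e$, which are $O_P(\sqrt{d/n})$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Bandi et~al.(2017)]{BPR17} Bandi, F.~M., D.~Pirino, and R.~Ren\`o (2017). Excess idle time. \emph{Econometrica} 85.
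\bibitem[Bandi et~al.(2024)]{BPR24} Bandi, F.~M., D.~Pirino, and R.~Ren\`o (2024). Systematic staleness. \emph{Journal of Econometrics} 238.
\bibitem[Barndorff-Nielsen et~al.(2008)]{BHLS08} Barndorff-Nielsen, O.~E., P.~R. Hansen, A.~Lunde, and N.~Shephard (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \emph{Econometrica} 76.
\bibitem[Buccheri et~al.(2020)]{BLPP20} Buccheri, G., G.~Livieri, D.~Pirino, and A.~Pollastri (2020). A closed-form formula characterization of the Epps effect. \emph{Quantitative Finance} 20.
\bibitem[Cai et~al.(2020)]{CHLZ20} Cai, T.~T., J.~Hu, Y.~Li, and X.~Zheng (2020). High-dimensional minimum variance portfolio estimation based on high-frequency data. \emph{Journal of Econometrics} 214.
\bibitem[Christensen et~al.(2023)]{CNP23} Christensen, K., M.~S. Nielsen, and M.~Podolskij (2023). High-dimensional estimation of quadratic variation based on penalized realized variance. \emph{Statistical Inference for Stochastic Processes} 26.
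\bibitem[Fan et~al.(2012)]{FLY12} Fan, J., Y.~Li, and K.~Yu (2012). Vast volatility matrix estimation using high-frequency data for portfolio selection. \emph{Journal of the American Statistical Association} 107.
\bibitem[Hayashi and Kusuoka(2008)]{HK08} Hayashi, T. and S.~Kusuoka (2008). Consistent estimation of covariation under nonsynchronicity. \emph{Statistical Inference for Stochastic Processes} 11.
\bibitem[Hayashi and Yoshida(2005)]{HY05} Hayashi, T. and N.~Yoshida (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11.
\bibitem[Jacod et~al.(2009)]{JLMPV09} Jacod, J., Y.~Li, P.~A. Mykland, M.~Podolskij, and M.~Vetter (2009). Microstructure noise in the continuous case: The pre-averaging approach. \emph{Stochastic Processes and their Applications} 119.
\bibitem[Kim et~al.(2016)]{KWZ16} Kim, D., Y.~Wang, and J.~Zou (2016). Asymptotic theory for large volatility matrix estimation based on high-frequency financial data. \emph{Stochastic Processes and their Applications} 126.
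\bibitem[Koike(2016)]{K16} Koike, Y. (2016). Estimation of integrated covariances in the simultaneous presence of nonsynchronicity, microstructure noise and jumps. \emph{Econometric Theory} 32.
\bibitem[Koike(2017)]{K17} Koike, Y. (2017). Time endogeneity and an optimal weight function in pre-averaging covariance estimation. \emph{Statistical Inference for Stochastic Processes} 20.
\bibitem[Koike(2023)]{K23} Koike, Y. (2023). Spectral norm bounds for high-dimensional realized covariance matrices and application to weak factor models. arXiv:2310.06073.
\bibitem[Kong et~al.(2025)]{KLW25} Kong, X., C.~Liu, and B.~Wu (2025). Data synchronization at high frequencies. arXiv:2507.12220.
\bibitem[Kong et~al.(2024)]{KWY24} Kong, X., B.~Wu, and W.~Ye (2024). Staleness factors and volatility estimation at high frequencies. arXiv:2410.07607.
\bibitem[Lepski(1990)]{L90} Lepski, O.~V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory of Probability and its Applications} 35.
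\bibitem[Lesmond et~al.(1999)]{LOT99} Lesmond, D.~A., J.~P. Ogden, and C.~A. Trzcinka (1999). A new estimate of transaction costs. \emph{Review of Financial Studies} 12.
\bibitem[Mancini(2009)]{M09} Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \emph{Scandinavian Journal of Statistics} 36.
\bibitem[Scholes and Williams(1977)]{SW77} Scholes, M. and J.~Williams (1977). Estimating betas from nonsynchronous data. \emph{Journal of Financial Economics} 5.
\bibitem[Shin et~al.(2023)]{SKF23} Shin, M., D.~Kim, and J.~Fan (2023). Adaptive robust large volatility matrix estimation based on high-frequency financial data. \emph{Journal of Econometrics} 237.
\bibitem[Tao et~al.(2013)]{TWZ13} Tao, M., Y.~Wang, and H.~H. Zhou (2013). Optimal sparse volatility matrix estimation for high-dimensional It\^o processes with measurement errors. \emph{Annals of Statistics} 41.
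\bibitem[Tsybakov(2009)]{T09} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Varneskov(2016)]{V16} Varneskov, R.~T. (2016). Flat-top realized kernel estimation of quadratic covariation with nonsynchronous and noisy asset prices. \emph{Journal of Business \& Economic Statistics} 34.
\end{thebibliography}
\end{document}
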